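\documentclass[12pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BH}{\mathbb{H}^3}
\newcommand{\Si}{S^2_{\infty}}
\newcommand{\PI}{\partial_{\infty}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Embedded $H$-Planes in $\BH$ via Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every Jordan curve at infinity of $\BH$ bounds a properly embedded stable $H$-plane for each $H\in(-1,1)$, and a least area one when $H=0$. We also show that for small $H\neq0$, ``stable'' cannot be improved to ``minimizing''.
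\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem asks for a minimal surface in $\BH$ with a prescribed Jordan curve $\Gamma\subset\Si$ at infinity. One may leave the topology of the surface free, or insist on a plane. Anderson \cite{A1} solved the first form, and Tonegawa \cite{To} extended this to constant mean curvature $H\in(-1,1)$. The second form is harder, because cutting and pasting changes the topology. Anderson's construction of planes \cite{A2} lacks a local area bound, as explained in \cite[Remark 3.1]{C1}. Least area planes were obtained by Gabai \cite{Ga}, and properly embedded ones by Soma \cite{So1,So2}; see also \cite{C5,HLS}.

For $H\ne0$, Cuschieri \cite{Cu} found immersed planes when $\Gamma$ is smooth. Coskunuzer's theorem \cite[Theorem 1.1]{C1} gives properly embedded ones when $\Gamma$ has a $C^1$ point, and \cite{C2} removes that hypothesis. This route has three stages: an embeddedness theorem for compact minimizing $H$-disks \cite{C3}, an area bound from least area annuli at the smooth point \cite{C4,C1}, and a second limit over approximating curves \cite{C2}. We use none of them.

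\begin{thm}\label{main}
Let $\Gamma$ be any Jordan curve in $\Si$, and let $H\in(-1,1)$. Then there is a properly embedded stable $H$-plane $\p_H$ in $\BH$ with $\PI\p_H=\Gamma$. For $H=0$ it can be chosen to be a least area plane.
\end{thm}

For $H>0$ the idea is to impose no topological constraint at all. We take a smallest domain $U$ on one side of $\Gamma$ that is bounded by $H$-surfaces. If $U$ had a connected double cover, then minimizing in the cover would give a domain disjoint from its own translate, and this would project to a smaller domain. A similar comparison shows that $U$ has one end. So $U$ is bounded by planes.

Theorem \ref{main} contains \cite[Theorems 1.1 and 3.2]{C1}. In \cite[Theorem 4.2]{C1} and \cite[Theorem 1.1]{C2} the plane is further asserted to be \emph{minimizing} when $H\neq0$. We do not prove this addition, because it is false.

\begin{thm}\label{counter}
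For each $H\in(0,\frac15]$ there is a piecewise smooth Jordan curve in $\Si$ that bounds no properly embedded minimizing $H$-plane.
\end{thm}

Several of our ideas have precedents. Covering spaces are used to control the topology outside an outermost surface by Eichmair, Galloway and Pollack \cite{EGP}, and Brakke \cite{Br} minimizes area in covers to model soap films. The barriers are those of \cite{To}. Self-contact is excluded by the direction of the mean curvature vector, as in \cite{C2}. For $H=0$ we follow the scheme of \cite{A2}, with the plan from \cite{C1} of bounding area by reducing to one component. We carry out that reduction with winding numbers, which needs no smooth point.

Section 2 collects the standard tools. Sections 3 and 4, which are independent of each other, prove Theorem \ref{main} for $H=0$ and for $H\neq0$. Section 5 proves Theorem \ref{counter}.

\section{Preliminaries}

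Let $D^-$ and $D^+$ be the components of $\Si\setminus\Gamma$. Let $K\subset\BH$ be the convex hull of $\ol{D^+}$. Fix $O\in K$, and let $\B_r$ be the closed ball of radius $r$ about $O$. Mean curvature is the average of the principal curvatures.

\begin{defn}
A properly embedded plane $\p$ is an \emph{$H$-plane bounded by $\Gamma$} if $\PI\p=\Gamma$, $\p$ separates $D^-$ from $D^+$, and its mean curvature vector is $H\nu$, where $\nu$ is the unit normal pointing to the side of $D^+$. It is \emph{minimizing} (\emph{least area}, if $H=0$) if each compact subdisk minimizes $\I_H=\Area+2H\Vol$ among disks with the same boundary. Here $\Vol$ is the oriented volume on the side of $D^-$, defined up to a constant.
\end{defn}

This is the sign convention of \cite{C1}. Exchanging $D^\pm$ changes the sign of $H$, so we assume $H=\tanh\rho\geq0$ throughout.

\subsection{Stable surfaces}
A two-sided $H$-surface is \emph{stable} if the second variation of $\I_H$,
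$$\int|\nabla\phi|^2-(|\mathrm{II}|^2-2)\phi^2,$$
is nonnegative for all compactly supported $\phi$. Replacing $\phi$ by $|\phi|$ shows that it suffices to test $\phi\ge0$.

\begin{lem}[\cite{RST}]\label{curv}
There is a constant $C$ such that every stable two-sided $H$-surface $\Sigma$ in $\BH$ satisfies $|\mathrm{II}(p)|\le C/\min\{1,d_\Sigma(p,\partial\Sigma)\}$.
\end{lem}

We use this through its usual consequence. Let $\Sigma_n$ be properly embedded stable $H$-surfaces with locally uniformly bounded area, whose boundaries are empty or leave every compact set. Then a subsequence \emph{converges with finite multiplicity}. That is, near each $p\in\BH$ and for large $n$, $\Sigma_n$ consists of a fixed number $k(p)\geq 0$ of disjoint graphs, and these converge smoothly to $H$-graphs that are tangent to one another at $p$.

\subsection{$H$-domains}
Let $H>0$, and let $M$ be a hyperbolic $3$-manifold, not necessarily complete. For a set $V\subset M$ of locally finite perimeter put $\I_H(V)=\Per(V)+2H\Vol(V)$. We only compare sets that agree outside a compact set, and we compute $\I_H$ in a neighborhood of that compact set. See \cite{Ma} for the basic theory.

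\begin{defn}
An \emph{$H$-domain} is the interior $U$ of a smooth $3$-dimensional submanifold $\ol U$, closed in $M$, such that the mean curvature vector of $\partial U$ has length $H$ and points out of $U$.
\end{defn}

The maximum principle has the following consequence.
\begin{equation}\label{touch}
\text{Disjoint $H$-domains have disjoint closures.}
\end{equation}
Indeed, at a point of contact the lower boundary would have upward mean curvature $H$, and the upper one would have upward mean curvature $-H<H$.

\begin{lem}\label{reg}
Let $N\subset M$ be the closure of an $H$-domain. Suppose that $V\subset N$ minimizes $\I_H$ among subsets of $N$, with respect to compactly supported changes. Then $V$ is an $H$-domain, up to a null set.
\end{lem}

\begin{proof}
This is standard, and we recall the argument. Extend the outward unit normal of $N$ to a vector field of length at most $1$. Let $E$ differ from $V$ only in a small ball. The divergence theorem on $E\setminus N$ gives $\Per(E\cap N)\le\Per(E)+C\Vol(E\setminus N)$. Comparing $V$ with $E\cap N$ then gives $\Per(V)\le\Per(E)+C'\Vol(E\triangle V)$. In dimension three, a set with this property is bounded by an embedded $C^{1,\alpha}$ surface \cite{Ta}.

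Away from $\partial N$, the first variation and elliptic regularity show that $\partial V$ is smooth with the required mean curvature. Near a point of contact, $V$ and $N$ lie below graphs $u\le v$. The function $v$ solves the $H$-surface equation, and $u$ is a weak subsolution because it may be pushed down. So $v-u\geq0$ is a weak supersolution of a linear elliptic equation in divergence form with bounded coefficients. It has a zero, so it vanishes nearby by the weak Harnack inequality \cite[Theorem 8.18]{GT}.
\end{proof}

\subsection{Barriers}
For an open round disk $\Delta\subset\Si$, let $s_\Delta$ be the signed distance from the geodesic plane bounded by $\partial\Delta$, positive on the side of $\Delta$. Then $|\nabla s_\Delta|=1$ and $\operatorname{div}\nabla s_\Delta=2\tanh s_\Delta$. For $H>0$ set
$$A^-=\bigcup_{\Delta\subset D^-}\{s_\Delta>\rho\},\qquad A^+=\bigcup_{\Delta\subset D^+}\{s_\Delta>-\rho\}.$$
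These open sets are disjoint, since $s_\Delta+s_{\Delta'}\le0$ for disjoint disks $\Delta,\Delta'$. The set $A^\pm$ contains all points of $\BH$ near any given point of $D^\pm$, and it is connected because $D^\pm$ is.

\begin{lem}\label{A}
The set $A^-$ has locally finite perimeter. Both $A^-$ and $A^-\setminus\B_r$ are homeomorphic to $\mathbb R^3$.
\end{lem}

\begin{proof}
Supporting planes of $K$ show that $A^-=\{d(\cdot,K)>\rho\}$, which is the complement of a convex set. The function $d(\cdot,K)$ is convex. It vanishes on the rays from $O$ to $\ol{D^+}$, and tends to infinity on the rays from $O$ to $D^-$. So in polar coordinates $A^-=\{(\theta,t):\theta\in D^-,\ t>f(\theta)\}$ with $f$ continuous. For $A^-\setminus\B_r$, replace $f$ by $\max\{f,r\}$.
\end{proof}

\section{Least Area Planes}

Let $H=0$. We work in the Klein model centered at $O$, where hyperbolic and Euclidean convex hulls agree and $\B_r$ has Euclidean radius $\tanh r$. Diameters and distances in this section are Euclidean. We use repeatedly that a compact piece of a minimal surface lies in the convex hull of its boundary.

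Let $F$ be a Riemann map onto $D^-$. By Carath\'eodory's theorem, the smooth Jordan curves
$$\gamma_n(\theta)=(\tanh n)\,F\big((1-\tfrac1n)e^{i\theta}\big)\in\partial\B_n$$
converge uniformly to a homeomorphism $S^1\to\Gamma$. Meeks and Yau \cite{MY} proved that a smooth Jordan curve on the boundary of a convex ball bounds an embedded least area disk in the ball. Let $E_n$ be such a disk for $\gamma_n$.

\begin{lem}\label{one}
For each $r$ there is an $R$ such that, for all large $n$, the set $E_n\cap\B_r$ lies in a single component of $E_n\cap\B_R$. This component is a disk of area at most $\Area(\partial\B_R)$.
\end{lem}

\begin{proof}
Let $\e=(1-\tanh r)/2$. By uniform convergence there is $\eta<\e/6$ such that, for large $n$, any two points of $\gamma_n$ at distance less than $3\eta$ are joined by an arc of $\gamma_n$ of diameter less than $\e/2$. Choose $R>r$ so large that each point of $\partial\B_R$ lies in an open half-space of diameter less than $\eta$. By Sard's theorem we may take $\partial\B_R$ transverse to every $E_n$.

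Let $p,q\in E_n\cap\B_r$, and let $E$ be the component of $E_n\cap\B_R$ containing $p$. It is a disk by the convex hull property. Its area is at most $\Area(\partial\B_R)$, since $\partial E$ bounds a disk in $\partial\B_R$. We must show that $q\in E$.

Cut $\partial E$ at points $x_i$ into arcs $\beta_i$ of diameter less than $\eta$. Choose an open half-space of diameter less than $\eta$ around $x_i$. The component of $E_n$ in this half-space that contains $x_i$ must reach $\gamma_n$, again by the convex hull property. So a path $\sigma_i\subset E_n$ of diameter less than $\eta$ joins $x_i$ to $\gamma_n$. Join the far ends of $\sigma_i$ and $\sigma_{i+1}$ by an arc $J_i\subset\gamma_n$ of diameter less than $\e/2$. The loop $\ell_i=\beta_i\sigma_{i+1}J_i^{-1}\sigma_i^{-1}$ has diameter less than $\e$ and passes within $\eta$ of $\Si$. Hence its convex hull misses $\B_r$.

Identify $E_n$ with the closed unit disk. The loop $\ell_i$ has winding number zero about $p$. Otherwise $p$ would lie in a subdomain of $E_n$ with boundary in $\ell_i$, and hence in the convex hull of $\ell_i$. The same holds for $q$. Summing over $i$, we see that $\partial E$ has the same winding numbers about $p$ and $q$ as the loop formed by the $J_i$. That loop lies in $\partial E_n$, so it winds equally about $p$ and $q$. Therefore $q\in E$.
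\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $H=0$]
By Lemmas \ref{curv} and \ref{one}, a subsequence of $\{E_n\}$ converges with finite multiplicity. Limit sheets that touch coincide, by the strong maximum principle. So the limit $\p$ is a properly embedded minimal surface. It lies in the convex hull of $\Gamma$, so $\PI\p\subset\Gamma$.

Take a path through $\BH$ from a point of $D^-$ to a point of $D^+$, radial near its ends. For large $n$ it meets $E_n$, at a point of the convex hull of $\gamma_n$. Such points stay away from the ends of the path, so the path meets $\p$. Thus $\p$ separates $D^-$ from $D^+$. There are such paths arbitrarily close to each point of $\Gamma$, so $\PI\p=\Gamma$.

Being properly embedded, $\p$ is two-sided. Hence the sheets of $E_n$ over a compact part of $\p$ are ordered by height, and form disjoint normal graphs. By Lemma \ref{one}, only one of these graphs meets $\B_r$. So $\p$ is connected and the multiplicity is one. A loop in $\p$ lifts to $E_n$ and contracts in the disk of Lemma \ref{one}, and this contraction projects to $\p$. Thus $\p$ is a plane. Each compact subdisk of $\p$ is a smooth limit of subdisks of the $E_n$, and so has least area.
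\end{proof}

\section{Stable $H$-Planes}

Fix $H\in(0,1)$. Call $U\subset\BH$ \emph{admissible} if it is a connected $H$-domain containing $A^-$. For example, $\BH$ itself is admissible. Call $U$ \emph{inward minimizing} if removing a bounded subset of $U$ never lowers $\I_H$. In that case $\partial U$ is stable, since one-sided variations suffice. Removing a ball shows also that
\begin{equation}\label{area}
\Area(\partial U\cap\operatorname{int}\B_r)\le\Area(\partial\B_r).
\end{equation}

\begin{lem}\label{cover}
Let $U$ be admissible, and let $\pi:N\to\ol U$ be a double cover, possibly the trivial one. Then $U$ contains an admissible domain $U'$ such that
\begin{itemize}
\item[(a)] $U'$ is inward minimizing and misses $A^+$;
\item[(b)] $\pi$ is trivial over $U'$;
\item[(c)] $\Area(\partial U'\cap T)<\infty$ whenever $T$ is a component of some $\ol U\setminus\B_r$ and $T\cap A^-=\emptyset$.
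\end{itemize}
\end{lem}

\begin{proof}
Extend $\pi$ over an open collar of $\ol U$ and pull back the metric. Then $N$ is the closure of an $H$-domain in a hyperbolic manifold. Let $\tau$ be the deck involution. By Lemma \ref{A}, $\pi^{-1}(A^-)$ consists of two disjoint copies $A_0$ and $\tau A_0$ of $A^-$.

Let $V_n$ minimize $\I_H$ among the subsets of $N$ that agree with $A_0$ outside the compact set $N\cap\pi^{-1}(\B_n)$. It exists by compactness and lower semicontinuity for perimeter. We make three comparisons, ignoring null sets.

\emph{First, $V_n\cap\tau V_n=\emptyset$.} The set $V_n\setminus\tau V_n$ is a competitor. Apply the inequality
$$\Per(E\setminus E')+\Per(E'\setminus E)\le\Per(E)+\Per(E')$$
to $E=V_n$ and $E'=\tau V_n$. Since $\tau$ is an isometry,
$$\I_H(V_n\setminus\tau V_n)\le\I_H(V_n)-2H\Vol(V_n\cap\tau V_n).$$
As $H>0$, the claim follows.

\emph{Second, $A_0\subset V_n$ and $V_n\cap\pi^{-1}(A^+)=\emptyset$.} For $\Delta\subset D^-$ and $t>\rho$, let $G$ be the part of $A_0\setminus V_n$ lying over $\{s_\Delta>t\}$, and add $G$ to $V_n$. For $\Delta\subset D^+$ and $t>-\rho$, let $G$ be the part of $V_n$ lying over $\{s_\Delta>t\}$, and remove $G$ from $V_n$. In both cases we get a competitor. For almost every $t$, the divergence theorem for $\nabla s_\Delta$ on $G$ shows that the perimeter changes by at most $-2\int_G\tanh s_\Delta$. So $\I_H$ changes by at most
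$$-2\int_G(\tanh s_\Delta-H)\qquad\text{or}\qquad-2\int_G(\tanh s_\Delta+H),$$
respectively. The integrands are positive, so $G$ is null.

\emph{Third, for $T$ as in} (c) \emph{and $n>r$, the boundary of $V_n$ has area at most $2\Area(\partial\B_r)$ in $\pi^{-1}(T)$.} Indeed, $V_n\setminus\pi^{-1}(T)$ is a competitor with no more volume, and its new boundary lies over $\partial\B_r$.

Comparison with small balls removed bounds the perimeters of the $V_n$ locally. By the standard compactness theorem for minimizers, a subsequence converges in $L^1_{loc}$ to a set $V$ that minimizes $\I_H$ among subsets of $N$. The three properties above pass to $V$, the third by lower semicontinuity.

By Lemma \ref{reg}, $V$ is an $H$-domain. By \eqref{touch}, $\ol V\cap\tau\ol V=\emptyset$. So $\pi$ embeds $\ol V$ properly, and $\pi(V)\subset U$ is an $H$-domain in $\BH$. Let $U'$ be its component containing $A^-$. Then $V$ provides a section of $\pi$ over $U'$, which gives (b). Subsets of $U'$ lift isometrically to subsets of $V$, so $U'$ is inward minimizing. The rest of (a), and (c), are the second and third properties.
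\end{proof}

\begin{lem}\label{smallest}
There is an admissible domain that contains no other admissible domain.
\end{lem}

\begin{proof}
Let $\mu$ be Euclidean volume in the Klein model. Take admissible $U_n$ for which $\mu(U_n)$ tends to the infimum of $\mu$ over all admissible domains. By Lemma \ref{cover} for the trivial cover, we may assume that they are inward minimizing. By \eqref{area} and Lemma \ref{curv}, a subsequence of $\{\partial U_n\}$ converges with finite multiplicity.

Suppose that two adjacent sheets converge to graphs through the same point $p$. If the layer between them lies outside $U_n$, the limit contradicts the local statement \eqref{touch}. If the layer lies in $U_n$, remove the part of it within distance $t$ of the common normal line at $p$. The limit graphs are $O(t^2)$ apart there. So as $n\to\infty$, this deletes boundary area $2\pi t^2+o(t^2)$, creates area $O(t^3)$, and lowers the volume. For small $t$ it lowers $\I_H$, which is impossible.

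Hence the multiplicity is one, and a subsequence of $\{U_n\}$ converges smoothly to an $H$-domain containing $A^-$. The component $U$ that contains $A^-$ is admissible, and it minimizes $\mu$ by Fatou's lemma. An admissible subdomain of $U$ has the same measure, so it equals $U$, both being the interiors of their closures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $H\neq0$]
Let $U$ be given by Lemma \ref{smallest}. In Lemma \ref{cover} we must have $U'=U$, whichever cover we choose. By (a), $\partial U$ is stable and misses $A^+$. By (b), every double cover of $\ol U$ is trivial. So $H^1(\ol U)=0$ and $H_1(\ol U)=0$, with $\BZ_2$ coefficients here and below.

Next, $\ol U$ has exactly one end. Since $A^-\setminus\B_r$ is connected and unbounded, exactly one component of $\ol U\setminus\B_r$ meets $A^-$, and that component is unbounded. Let $T$ be any other component. By (c), $\partial U\cap T$ has finite area. By Lemma \ref{curv}, intrinsic unit disks in $\partial U$ have area bounded below. Hence $\partial U\cap T\subset\B_t$ for some $t>r$. Then $T\setminus\B_t$ is open and closed in the connected set $\BH\setminus\B_t$. It misses $A^-$, so it is empty, and $T$ is bounded.

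One end and $H^1(\ol U)=0$ give $H^1_c(\ol U)=0$. By Poincar\'e--Lefschetz duality, $H_2(\ol U,\partial U)\cong H^1_c(\ol U)=0$. The exact sequence
$$H_2(\ol U,\partial U)\to H_1(\partial U)\to H_1(\ol U)$$
now gives $H_1(\partial U)=0$. So each component of $\partial U$ is a sphere or a plane.

A generic path from $A^-$ to $A^+$ crosses $\partial U$ an odd number of times, and therefore crosses some component $\p_H$ an odd number of times. This surface is properly embedded, so it separates $\BH$. It misses the connected sets $A^\pm$, so they lie on opposite sides of it. Since it misses $A^\pm$, we have $\PI\p_H\subset\Gamma$. Every half-space neighborhood of a point of $\Gamma$ meets both $A^-$ and $A^+$, and hence meets $\p_H$. So $\PI\p_H=\Gamma$. In particular $\p_H$ is not compact, so it is a plane. Its mean curvature vector points out of $U$, that is, to the side of $D^+$.
\end{proof}

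\section{Final Remarks}

\subsection{Minimizing $H$-planes need not exist}
The example is a dumbbell. The barriers over its two disks overlap, so an embedded plane must fill in the loop formed by the overlap and the bar. This costs too much area when the bar is thin.

\begin{proof}[Proof of Theorem \ref{counter}]
Use the upper half-space $\{(x,y,z):z>0\}$, and let $\sigma=\sinh\rho\le1/\sqrt{24}$. For the disk $\Delta$ with center $c$ and radius $a$,
\begin{equation}\label{s}
\sinh s_\Delta=\frac{a^2-|(x,y)-c|^2-z^2}{2az}.
\end{equation}
Let $\Delta_\pm$ have center $(0,\pm(L+1))$ and radius $L$. At $q=(0,0,2/\sigma)$ we have $\sinh s_{\Delta_\pm}\to-\sigma/2$ as $L\to\infty$. Fix $L>2$ so large that $q$ lies in both sets $\{s_{\Delta_\pm}>-\rho\}$. For small $h>0$ let
$$D^+=\Delta_+\cup\Delta_-\cup\{|x|<h^2,\ |y|<2\},\qquad\Gamma=\partial D^+.$$
There is a constant $m$, independent of $h$, such that $A^-$ contains all points of Euclidean norm at least $m$. Also, with $z_0=1/25$,
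\begin{equation}\label{wedge}
\{|y|\le\tfrac12,\ z\le z_0,\ |x|\ge h^2+\tfrac z4\}\subset A^-.
\end{equation}
To see this, apply \eqref{s} to the disk of radius $\frac12$ centered at $(\pm\max\{|x|,h^2+\frac12\},y)$, which lies in $D^-$. It gives $\sinh s_\Delta\ge\frac14-\frac{17}{16}z>\sigma$.

Let $\p$ be any properly embedded $H$-plane bounded by $\Gamma$. Let $U$ and $W$ be its sides containing $D^-$ and $D^+$ at infinity. Then $A^-\subset U$ and $A^+\subset W$. Indeed, let a disk $\Delta$ grow from a point inside $D^\mp$. At a first contact of $\{s_\Delta=\pm\rho\}$ with $\p$, the two surfaces would have the same mean curvature vector. They would then coincide by the maximum principle, which is impossible.

\emph{A large piece of $\p$.} Let $\lambda$ be the boundary of the Euclidean triangle with vertices $q$ and $(0,\pm2,z_1)$. The sets $\{s_{\Delta_\pm}>-\rho\}$ are Euclidean convex, so $\lambda\subset A^+\subset W$ for small $z_1<h$. Consider the box
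$$X=\{|x|\le m,\ |y|\le\tfrac12,\ h\le z\le z_0\}.$$
Its faces $x=\pm m$ lie in $U$, and its slice $x=0$ lies inside the triangle. A path in $X\setminus\p$ between these two faces could be closed up through points of norm at least $m$. This would give a loop in $U$ that links $\lambda$ once. But $H_1(U)=0$ by Mayer--Vietoris, because $\p$ is a plane.

So $\p\cap X$ separates the two faces. By the Phragm\'en--Brouwer theorem, a single component $S$ of $\p\cap X$ does so. Projection along the $x$-axis does not increase hyperbolic area, and it maps $S$ onto the slice $x=0$. Hence
$$\Area(S)\ge\int_h^{z_0}\frac{dz}{z^2}=\frac1h-25.$$

\emph{A small competitor.} Let $Q=\{|y|\le\frac12,\ z\ge h\}$. The set $\p\cap Q$ is compact. By \eqref{wedge}, $\p\cap\partial Q$ lies in the topological disk
$$Z=\partial Q\cap\big(\{z\le z_0,\ |x|\le h^2+\tfrac z4\}\cup\{z_0\le z\le m,\ |x|\le m\}\big).$$
The horizontal part of $Z$ has area $\frac1{2h}+2$. The vertical parts have total area at most $\log\frac1h+C$, where $C$ does not depend on $h$.

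Enlarge $Q$ slightly so that $\partial Q$ is smooth and transverse to $\p$. We can adjust $Z$ accordingly, adding at most $1$ to its area. The circles of $\p\cap\partial Q$ cut the plane $\p$ into pieces, and the unbounded piece lies outside $Q$. So one of these circles bounds a disk $E\subset\p$ that contains $S$. The same circle bounds an embedded disk $E'\subset Z$.

The volume form is, up to sign, $\frac12\,d(z^{-2}dx\wedge dy)$, and $z^{-2}dx\wedge dy$ has norm $1$. By Stokes' theorem, the oriented volume between $E$ and $E'$ is at most $\frac12(\Area(E)+\Area(E'))$ in absolute value. If $\p$ were minimizing, we would therefore have $(1-H)\Area(E)\le(1+H)\Area(E')$. For $H\le\frac15$ this gives
$$\frac1h-25\le\frac32\Big(\frac1{2h}+\log\frac1h+C+3\Big),$$
which fails for small $h$.
\end{proof}

\subsection{What remains of the minimizing property}
The competitor above is embedded, so Theorem \ref{counter} holds whether one minimizes among embedded or among immersed disks. Compare \cite{SS}, where minimizers of $\I_H$ over an isotopy class are shown to be only $C^{1,1}$ in general. What survives for every $H\neq0$ is a one-sided property: the plane of Section 4 is a boundary component of an inward minimizing domain. We do not decide whether minimizing $H$-planes always exist when $\frac15<|H|<1$.

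\end{document}
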